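\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,times}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\cA{{\mathscr A}}
\def\cC{{\mathscr C}}
\def\cF{{\mathscr F}}
\def\fm{{\mathfrak m}}
\def\mom{{\mathbf m}}
\def\Dw{{\mathrm{Dw}}}
\DeclareMathOperator{\red}{red}
\def\ff#1{^{\underline{#1}}}
\def\nc#1{\langle #1\rangle}
\def\wt#1{\widetilde{#1}}

\begin{document}
\title{Fast computation of special values of Dwork's $p$-adic hypergeometric functions for all parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the special values of Dwork's $p$-adic hypergeometric function
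${}_sF_{s-1}(t)/{}_sF_{s-1}(t^p)$ modulo $p^n$ in polynomial time. The prime $p$, the rank $s$ and the parameters in $\Z_p$ are arbitrary, and points in the residue disc of the singularity $t=1$ are allowed.
The bit complexity is $n^{5/2+o(1)}$ in general, and $O(n(\log n)^3)$ for rational parameters.
This improves Asakura's bound $O(n^4(\log n)^3)$, which concerns $s=2$, rational parameters, large $p$ and non-singular discs.
\end{abstract}

\section{Introduction}
Fix a prime $p$ and an integer $s\geq2$. To $a=(a_1,\ldots,a_s)\in\Z_p^s$ one attaches the series
\[
F_a(t):=\sum_{k\geq0}A_a(k)t^k\in\Z_p[[t]],\qquad
A_a(k):=\prod_{\nu=1}^s\frac{(a_\nu)_k}{k!},
\]
where $(y)_k=y(y+1)\cdots(y+k-1)$. We write $F_a(\beta)_{<N}:=\sum_{k<N}A_a(k)\beta^k$.
The Dwork prime $a'\in\Z_p^s$ is determined by $pa'-a\in\{0,\ldots,p-1\}^s$, and $a^{(i)}$ is its $i$-th iterate.

Let $K/\Q_p$ be a finite extension, with valuation ring $O$ and maximal ideal $\fm$. Let $\sigma(t)=ct^p$ with $c\in1+\fm$.
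{\it Dwork's $p$-adic hypergeometric function} is $\cF_a^{\Dw,\sigma}(t):=F_a(t)/F_{a'}(ct^p)$.
Following Dwork \cite{Dw}, its special value at a point $\alpha\in O$ such that
\begin{equation}\label{cond}
F_{a'}(\alpha)_{<p^\ell}\in O^\times\quad\text{for all }\ell\geq1
\end{equation}
is the limit
\begin{equation}\label{value}
\cF_a^{\Dw,\sigma}(\alpha):=\lim_{\ell\to\infty}
\frac{F_a(\alpha)_{<p^{\ell+1}}}{F_{a'}(c\alpha^p)_{<p^\ell}}.
\end{equation}

To read off $n$ digits from \eqref{value} one has to add exponentially many terms.
Asakura \cite{As} found an algorithm of bit complexity $O(n^4(\log n)^3)$. It is based on the rigid cohomology of a family of curves and on the bounds of Kedlaya and Tuitman \cite{KT}.
He assumes that $s=2$, that $a_1,a_2\in(0,1)$ are rational with denominators less than $p$, and that $\alpha$ is unramified and not congruent to $0$ or $1$. He leaves the case $s\geq3$ open.
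Afterwards Kedlaya \cite{Ke} described a deformation algorithm for hypergeometric Frobenius matrices of any rank with rational parameters.
Caruso, Mezzarobba, Takayama and Vaccon \cite{CMTV} evaluated solutions of $p$-adic differential equations in quasi-linear time, inside a disc of convergence and from given initial values. They applied this to logarithmic derivatives related to Dwork's function.

In this paper we remove all the hypotheses except \eqref{cond}, and we lower the exponent in every case. Put
\[
\rho:=\dim_\Q(\Q+\Q a_1+\cdots+\Q a_s)-1,
\]
so that $\rho=0$ means that $a$ is rational. We write $\wt O(X)$ for $X(\log X)^{O(1)}$.

\medskip

\noindent{\bf Main result}.
{\it Let $p$, $s$ and $K$ be arbitrary. Let $a\in\Z_p^s$, $c\in1+\fm$, and let $\alpha\in O$ satisfy \eqref{cond}.
Then $\cF^{\Dw,\sigma}_a(\alpha)$ mod $p^nO$ can be computed by a deterministic algorithm of bit complexity
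\[
\begin{cases}
O(n(\log n)^3)&\text{if }\rho=0,\\
\wt O(n^2)&\text{if }\rho=1,\\
O(n^{7/3+\varepsilon})\text{ for any }\varepsilon>0&\text{if }\rho=2,\\
\wt O(n^{5/2})&\text{in all cases.}
\end{cases}
\]}

The algorithms are given in \S\ref{rat-sect} and \S\ref{gen-sect}. They read $a$, $c$, $\alpha$ modulo $p^{O(n)}$.
The implied constants depend on $p,s,K$, but not on $\alpha$ or $c$, however close $\alpha$ is to $1$.
For the first three bounds, the $\Q$-linear relations among $1,a_1,\ldots,a_s$ are part of the fixed data. The last bound needs no such information and is uniform in $a$.

The output has $n$ digits. Hence for rational parameters, and in particular in the setting of \cite{As}, the result is optimal up to the factor $(\log n)^3$.
For irrational parameters we know of no earlier polynomial bound.

\medskip

We outline the proof. Irrational parameters do not come from a family of varieties, so we work directly with the coefficients $A_a(k)$.
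Summation over the last $p$-adic digit of $k$ defines an operator $L$ on functions on $\Z_p$, and \eqref{value} becomes a quotient of two integrals (\S\ref{tr-sect}).
The integrals vanish on the image of a difference operator $D$. Modulo this image, $L$ becomes a matrix of size at most $s$, which is approximated by products of polynomial matrices (\S\ref{diff-sect}).

The delicate point is the disc of $t=1$. There the reduction modulo $D$ divides by the numbers $j+a_1^{(i)}+\cdots+a_s^{(i)}$ $(j\geq0)$, which may be extremely small or zero, and about $n$ indices $i$ are involved.
We show that each $i$ costs only its worst divisor, and that very small divisors are sparse along the orbit $(a^{(i)})_i$ (Theorem \ref{den-thm}). After a perturbation of $a$, the total loss is $O(n\log n)$ digits. No Diophantine condition on $a$ is needed.

Several tools are borrowed. For $(\frac12,\frac12,\frac12)$ and a deformation of it, at $t=1$, the operators $L$ and $D$ appear in Zheng's proof of a supercongruence \cite{Zh}. That paper also contains, for $(\frac12,\frac12,\frac12)$, Lemma \ref{comm-lem} and a logarithmic bound for the denominators.
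The reduction modulo $D$ goes back to Gosper \cite{Go}.
Binary splitting, the bit-burst method and the baby-step giant-step method for matrix products are in \cite{CC}; see also \cite{BGS}. The $p$-adic form of the bit-burst method is that of \cite{CMTV}.
The case $\rho=2$ uses the technique of Kedlaya and Umans \cite{KU}.

We have not obtained a quasi-linear bound for irrational parameters. For $s=2$ the value at $1$ is a quotient of values of the $p$-adic gamma function (see \cite{Di}), and we know no quasi-linear algorithm even for these at arbitrary arguments.

\section{Dwork's functions and Transfer operators}\label{tr-sect}
\subsection{Notation}
Let $v$ be the valuation of $K$ with $v(p)=1$, and $e$ the ramification index. We use the rings
\[
\Lambda:=O[[px]]\ \subset\ \cA:=O\langle x\rangle\ \subset\ \cC:=C(\Z_p,O).
\]
Here $\cA$ consists of the power series whose coefficients tend to $0$, and $\cC$ of the continuous functions. Note that $\Lambda\subset O+p\cA$.

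Put $x\ff j:=x(x-1)\cdots(x-j+1)$. By Mahler's theorem every $f\in\cC$ has a uniformly convergent expansion $f=\sum_{j\geq0}\nc f_j\,x\ff j$ with $j!\nc f_j\in O$. We set $\nc f_j:=0$ for $j<0$, and
\[
[f]_N:=\sum_{j<N}\nc f_j\,x\ff j .
\]
For all $j\in\Z$ one has
\begin{equation}\label{rules}
\nc{xf}_j=j\nc f_j+\nc f_{j-1},\qquad \nc{f(x+1)}_j=\nc f_j+(j+1)\nc f_{j+1}.
\end{equation}
Since $x^i$ is an integral combination of $x\ff0,\ldots,x\ff i$, we have $v(\nc f_j)\geq j$ for $f\in\Lambda$. Hence
\begin{equation}\label{tail}
[f]_N\in O[px],\qquad f-[f]_N\in p^N\cA\qquad(f\in\Lambda).
\end{equation}
For $u\in1+\fm$ the function $u^x\in\cC$ has $\nc{u^x}_j=(u-1)^j/j!$. Hence
\begin{equation}\label{exp-tail}
[u^x]_{en}\in p^{-en}O[x],\qquad u^x-[u^x]_{en}\in p^n\cC.
\end{equation}
We shall use twice the Chu--Vandermonde identity
\begin{equation}\label{CV}
\frac{(z)_k}{(y)_k}=\sum_{i\geq0}\frac{(-k)_i\,(y-z)_i}{i!\,(y)_i},\qquad k\in\Z_{\geq0}.
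\end{equation}

\subsection{The operator $L$}
Let $a\in\Z_p^s$ and $d:=pa'-a$. Put
\[
U(x):=\prod_{\nu=1}^s\ \prod_{0\leq j<p,\ j\ne d_\nu}(a_\nu+j+px),\qquad
V(x):=\prod_{0<j<p}(j+px)^s .
\]
\begin{lem}\label{g-lem}
There is $g\in\Z_p[[px]]$ with $g(0)=1$ and $V(x)g(x+1)=U(x)g(x)$. The series
\[
g_r(x):=g(x)\prod_{\nu=1}^s\frac{(a_\nu+px)_r}{(1+px)_r}\in\Z_p[[px]]\qquad(0\leq r<p)
\]
satisfy $A_a(r+pk)=g_r(k)A_{a'}(k)$ for all integers $k\geq0$.
\end{lem}
\begin{proof}
Match each linear factor of $U$ with a factor of $V$ congruent to it modulo $p$. Then $\prod_{i<k}U(i)/V(i)$ is a product of $s(p-1)$ quotients $(z)_k/(y)_k$ with $v(y)=-1$ and $y-z\in\Z_p$.
In \eqref{CV} we have $(y-z)_i/i!\in\Z_p$ and $v((y)_i)=-i$. So each quotient is the value at $k$ of a series in $\sum_ip^i\Z_p\,x\ff i\subset\Z_p[[px]]$.
Let $g$ be the product of these series. The functional equation holds on $\Z_{\geq0}$, hence identically.

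Separating the factors divisible by $p$ in $(a_\nu)_{pk}$ and in $(pk)!$ gives $A_a(pk)=g(k)A_{a'}(k)$. The case $r>0$ follows.
\end{proof}

For $\beta\in O$ define $L=L_{a,\beta}:\cC\to\cC$ by
\[
Lf(x):=\sum_{r=0}^{p-1}\beta^rg_r(x)f(r+px).
\]
Then
\begin{equation}\label{L-prop}
L(\cA)\subset\Lambda\subset O+p\cA,\qquad L1\equiv F_a(\beta)_{<p}\mod p\cA .
\end{equation}
Put
\[
L^{(\ell)}:=L_{a^{(\ell-1)},\beta^{p^{\ell-1}}}\cdots L_{a',\beta^p}L_{a,\beta},\qquad
S^\ell_{a,\beta}(f):=\sum_{k<p^\ell}A_a(k)\beta^kf(k).
\]
Lemma \ref{g-lem} gives
\begin{equation}\label{S-L}
S^{\ell+1}_{a,\beta}(f)=S^\ell_{a',\beta^p}(Lf),\qquad S^\ell_{a,\beta}(f)=(L^{(\ell)}f)(0).
\end{equation}

\subsection{Special values as integrals}
We call $(a,\beta)$ {\it ordinary} if $F_{a^{(i)}}(\beta)_{<p}\in O^\times$ for all $i\geq0$. This depends only on $\beta$ mod $\fm$, and is unchanged when $\beta$ is replaced with $\beta^p$. By \eqref{L-prop},
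\begin{equation}\label{unit}
L^{(\ell)}1\equiv\prod_{i<\ell}F_{a^{(i)}}(\beta^{p^i})_{<p}\mod p\cA .
\end{equation}
Thus \eqref{cond} says exactly that $(a',\alpha)$ is ordinary.
The next proposition is the form of Dwork's congruences that we need.

\begin{prop}\label{mu-prop}
Let $(a,\beta)$ be ordinary. Then
\[
\mu_{a,\beta}(f):=\lim_{\ell\to\infty}S^\ell_{a,\beta}(f)/S^\ell_{a,\beta}(1)\in O
\]
exists for all $f\in\cC$. For $f\in\cA$ and $\ell\geq0$ we have
\begin{equation}\label{contr}
L^{(\ell)}f\equiv\mu_{a,\beta}(f)\,L^{(\ell)}1\mod p^\ell\cA .
\end{equation}
\end{prop}
\begin{proof}
Let $f\in\cA$. Suppose that $L^{(\ell)}f=\theta_\ell L^{(\ell)}1+p^\ell f_\ell$ with $\theta_\ell\in O$ and $f_\ell\in\cA$, as is the case for $\ell=0$.
The next operator sends $f_\ell$ to a constant modulo $p\cA$, and $L^{(\ell+1)}1$ is a unit constant modulo $p\cA$. So the same relation holds for $\ell+1$, with $\theta_{\ell+1}\equiv\theta_\ell$ mod $p^\ell$.
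Evaluation at $0$ shows that $\lim\theta_\ell=\mu_{a,\beta}(f)$, whence \eqref{contr}.
The limit exists on all of $\cC$, because the functionals $S^\ell_{a,\beta}/S^\ell_{a,\beta}(1)$ map $\cC$ to $O$ and $K[x]\cap\cC$ is dense in $\cC$.
\end{proof}

\begin{cor}\label{val-cor}
Assume \eqref{cond}.
\begin{enumerate}
\item[$(1)$] If $\alpha=\zeta u$ with $\zeta\in O$ and $u\in1+\fm$, then
\[
\cF^{\Dw,\sigma}_a(\alpha)=\frac{\mu_{a',\zeta^p}(L_{a,\zeta}u^x)}{\mu_{a',\zeta^p}((cu^p)^x)},
\]
and the denominator is a unit.
\item[$(2)$] The $\ell$-th term of \eqref{value} is congruent to the limit modulo $p^n$ if $\ell\geq(e+1)n$.
\item[$(3)$] If $\wt a\equiv a$ mod $p^{(e+3)n}$ and $\wt a$ also satisfies \eqref{cond}, then
$\cF^{\Dw,\sigma}_{\wt a}(\alpha)\equiv\cF^{\Dw,\sigma}_a(\alpha)$ mod $p^n$.
\end{enumerate}
\end{cor}
\begin{proof}
By \eqref{S-L} the $\ell$-th term is $S^\ell_{a',\zeta^p}(L_{a,\zeta}u^x)/S^\ell_{a',\zeta^p}((cu^p)^x)$, and $(cu^p)^x\equiv1$ mod $\fm$. This gives (1).
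For (2), take $u=1$ and apply \eqref{contr} to $L1$ and to $p^{en}[c^x]_{en}$, using \eqref{exp-tail}.
Finally $(1-t)^{p^{n+l}}\equiv1$ mod $(p^n,t^{p^l})$. Hence for $k<p^l$ the class of $(y)_k/k!$ mod $p^n$ depends only on $y$ mod $p^{n+l}$. So (3) follows from (2).
\end{proof}

For example, let $p=5$, $a=(\frac12,\frac12)$, $\alpha=2$ and $c=1$. One finds $L_{a,2}1\equiv13+5x$ mod $25$ and $\mu_{a,32}(x)\equiv2$ mod $5$. The value is therefore $23$ mod $25$, in agreement with the value $7213582472073$ mod $5^{20}$ in \cite{As}.

\begin{rem}
Modulo $p^n\cA$, the elements of $\Lambda$ are polynomials of degree $<n$, and the proof of Lemma \ref{g-lem} gives $g$ explicitly. Thus \eqref{S-L} and Corollary \ref{val-cor} (2) already give an algorithm whose cost is polynomial in $n$, $p$, $s$ and $[K:\Q_p]$ simultaneously. The rest of the paper lowers the exponent of $n$.
\end{rem}

\section{The hypergeometric Difference operator}\label{diff-sect}
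\subsection{Setting}
Put $Q_a(x):=\prod_\nu(x+a_\nu)$ and $\Sigma(a):=\sum_\nu a_\nu$. For $\beta\in O$ define $D=D_{a,\beta}$ by
\[
Df(x):=x^sf(x)-\beta Q_a(x)f(x+1).
\]
A {\it solution at $(a,\beta)$} is an $O$-linear map $\mu:\cC\to O$ with $\mu\circ D=0$. It is automatically continuous, and we extend it $K$-linearly.
From $A_a(k)Q_a(k)=(k+1)^sA_a(k+1)$ we get
\[
\sum_{k<N}A_a(k)\beta^kDf(k)=-N^sA_a(N)\beta^Nf(N).
\]
Hence $\mu_{a,\beta}$ is a solution if $(a,\beta)$ is ordinary. So is $f\mapsto\sum_{k\geq0}A_a(k)\beta^kf(k)$ if $\beta\in\fm$ or $a_1\in\Z_{\leq0}$.

\begin{lem}\label{comm-lem}
For $h\in\cC$ we have $L_{a,\beta}D_{a,\beta}h=D_{a',\beta^p}\big(p^sg(x)h(px)\big)$.
In particular, if $\mu$ is a solution at $(a',\beta^p)$, then $\mu\circ L_{a,\beta}$ is a solution at $(a,\beta)$.
\end{lem}
\begin{proof}
We have $Q_a(r+px)g_r=(r+1+px)^sg_{r+1}$ for $r<p-1$, and
\[
Q_a(p-1+px)g_{p-1}=p^sQ_{a'}(x)\,g(x)U(x)/V(x)=p^sQ_{a'}(x)g(x+1).
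\]
So the sum defining $LDh$ telescopes to
$(px)^sg(x)h(px)-\beta^pp^sQ_{a'}(x)g(x+1)h(px+p)$.
\end{proof}

Put
\[
(\kappa,\lambda_j):=\begin{cases}(s,\ 1-\beta)&\beta\ne1,\\ (s-1,\ -j-\Sigma(a))&\beta=1.\end{cases}
\]
Then $Dx^j=\lambda_jx^{j+\kappa}+(\text{lower terms})$.
Suppose that $\lambda_j\ne0$ for $0\leq j<N$. Then every $f\in K[x]$ of degree $<N+\kappa$ can be written uniquely as
\[
f=Dh+\red f,\qquad\deg h<N,\quad\deg(\red f)<\kappa .
\]
A solution $\mu$ satisfies $\mu(f)=\mu(\red f)$. So $\mu(f)$ is determined by the column vector of moments
\[
\mom(\mu):=(\mu(x^k))_{0\leq k<\kappa}.
\]
The following theorem controls the precision lost in this process. Put
\[
\omega_N(a):=\max_{0\leq j<N}v(j+\Sigma(a)).
\]

\begin{thm}\label{den-thm}
Let $f\in O[x]$ have degree $<N+\kappa$.
\begin{enumerate}
\item[$(1)$] If $\beta\ne1$, then $(1-\beta)^N\red f\in O[x]$.
\item[$(2)$] If $\beta=1$, $N\geq1$ and $\omega_N(a)<\infty$, then $p^{\omega_N(a)}\red f\in O[x]$.
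\item[$(3)$] Suppose that $a_s=1$, and that $\omega_N(a^{(i)})\leq B$ for $0\leq i\leq\ell$. Let $T$ be the least integer with $p^T>N+s$. Then
\[
\sum_{i=0}^\ell\omega_N(a^{(i)})\leq(T+1)(3\ell+B+1).
\]
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem \ref{den-thm} (1), (2)}
If $\beta\ne1$, the degree of $(1-\beta)f$ can be brought below $N-1+\kappa$ by subtracting an $O$-multiple of $Dx^{N-1}$. So (1) follows by induction on $N$.

Let $\beta=1$, and write $\Sigma=\Sigma(a)$, $\omega=\omega_N(a)$. We diagonalize $D$ by an integral change of variable in $K((1/x))$. For $b,b'\in\Z_p$ put
\[
Y_{b,b'}(x):=\sum_{i\geq0}\frac{(-b)_i(-b')_i}{i!\,(x)_i}\in1+x^{-1}\Z_p[[1/x]].
\]
We claim that
\[
(x+b)(x+b')\,Y_{b,b'}(x+1)=x(x+b+b')\,Y_{b,b'}(x).
\]
For $b\in\Z_{\geq0}$ this holds because $Y_{b,b'}=(x+b')_b/(x)_b$ by \eqref{CV}. The coefficients of both sides are polynomials in $b$, so it holds for all $b$.
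Let $W$ be the inverse of $\prod_{\nu=2}^sY_{a_1+\cdots+a_{\nu-1},\,a_\nu}$. Then $W\in1+x^{-1}\Z_p[[1/x]]$ and
\[
x^{1-s}Q_a(x)W(x)=(x+\Sigma)W(x+1).
\]
It follows that
\[
x^{1-s}W\cdot Dh=D_*(Wh),\qquad\text{where }D_*H:=xH(x)-(x+\Sigma)H(x+1).
\]
The operator $D_*$ preserves both $K[x]$ and $x^{-1}K[[1/x]]$. Hence it commutes with taking the polynomial part $(\cdot)_+$. Moreover
\[
D_*\big((x-1)\ff j\big)=-(j+\Sigma)\,x\ff j .
\]

Now let $f=Dh+\red f$. Since $\deg(\red f)<s-1$, we obtain
\[
D_*\big((Wh)_+\big)=(x^{1-s}Wf)_+\in O[x].
\]
Write $(Wh)_+=\sum_{j<N}h_j(x-1)\ff j$. The $x\ff j$ form an $O$-basis of $O[x]$, so $(j+\Sigma)h_j\in O$ for each $j$. Thus $p^\omega(Wh)_+\in O[x]$.
As $h=(W^{-1}(Wh)_+)_+$, we get $p^\omega h\in O[x]$, and therefore $p^\omega\red f\in O[x]$. \qed

\subsection{Proof of Theorem \ref{den-thm} (3)}
Write $\Sigma_i=\Sigma(a^{(i)})$ and $\omega_i=\omega_N(a^{(i)})$. Since $1'=1$, the integer $p\Sigma_{i+1}-\Sigma_i$ lies between $1$ and $s(p-1)$. We claim that
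\begin{equation}\label{gap}
T<k\leq\omega_i-T\quad\Longrightarrow\quad\omega_{i+k}<T.
\end{equation}
Choose $0\leq j<N$ with $v(j+\Sigma_i)=\omega_i$. We have $p^k\Sigma_{i+k}=\Sigma_i+\delta$, with an integer $\delta$ such that $p^{k-1}\leq\delta<sp^k$. The number
\[
z:=\frac{\delta-j}{p^k}=\Sigma_{i+k}-\frac{j+\Sigma_i}{p^k}
\]
lies in $\Z[1/p]\cap\Z_p=\Z$, and $z\equiv\Sigma_{i+k}$ mod $p^T$. As $p^{k-1}>N$, we have $0<z<s$. Hence $0<z+j'<p^T$ for all $0\leq j'<N$, which proves \eqref{gap}.

Call $i\leq\ell$ {\it large} if $\omega_i\geq T$. If $i<i'$ are large and congruent modulo $T+1$, then \eqref{gap} forces
\[
\omega_i<i'-i+T<2(i'-i).
\]
So the large indices in one residue class modulo $T+1$ contribute at most $2\ell+B$ to the sum. The indices which are not large contribute at most $(\ell+1)T$ in total. \qed

\subsection{Explicit description of $\red$ by matrix products}
We need $\red[f]_N$, taken at a pair $(b,\beta)$, for two kinds of functions. Let $0\leq k<s$.
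\begin{enumerate}
\item[(I)] $f=L_{a,\zeta}x^k$ and $(b,\beta)=(a',\zeta^p)$. The {\it parameters} are $b$ and $\zeta$. Put $q_j:=(j+1)V(j+1)$.
\item[(II)] $f=x^k(\gamma/\beta)^x$, where $\beta\ne0$ and $\gamma/\beta\in1+\fm$. The parameters are $b$, $\beta$ and $\gamma$. Put $q_j:=(j+1)\beta$.
\end{enumerate}

\begin{prop}\label{prod-prop}
There are a square matrix $M(j)$, whose entries are polynomials over $\Z$ in $j$ and the parameters, and a constant vector $\mathbf z$ over $\Z_{(p)}$, with the following property. If $\lambda_j\ne0$ for $0\leq j<N$, then the coefficients of $\red[f]_N$ are the last $\kappa$ entries of
\begin{equation}\label{prod}
\Big(\prod_{0\leq j<N}q_j\lambda_j\Big)^{-1}M(N-1)\cdots M(1)M(0)\,\mathbf z .
\end{equation}
The pair $(M,\mathbf z)$ depends only on $p,s,k,\kappa$ and, in case {\rm(I)}, on $d=pa'-a$.
\end{prop}
\begin{proof}
In this proof ``polynomial'' means over $\Z$, in the parameters and in $j$ or $x$.
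We first write $f=PG$, where $P$ is a polynomial of degree $\leq sp$ in $x$.
In case (I) we have $a=pb-d$, and we take
\[
G=g/V,\qquad P=\sum_{r=0}^{p-1}\zeta^r(r+px)^k\prod_\nu(a_\nu+px)_r\,(r+1+px)_{p-1-r}.
\]
Then $V(x+1)G(x+1)=U(x)G(x)$. In case (II) we take $P=x^k$ and $G=(\gamma/\beta)^x$, so that $\beta G(x+1)=\gamma G(x)$.

Let $\mathbf g_j:=(\nc G_j,\ldots,\nc G_{j-sp})$. Apply $\nc\cdot_j$ to the functional equation of $G$ and use \eqref{rules}. The coefficient of $\nc G_{j+1}$ is $q_j$, and all other terms involve entries of $\mathbf g_j$. Hence $q_j\mathbf g_{j+1}$ is a polynomial matrix times $\mathbf g_j$. By \eqref{rules} again, $\nc f_j$ is a polynomial row times $\mathbf g_j$.

Next, we have
\[
D\big((x-1)\ff j\big)=E_j(x)\,x\ff j,\qquad E_j(x):=x^{s-1}(x-j)-\beta Q_b(x)=\lambda_jx^\kappa+\cdots.
\]
Let $\mathbf y_j\in K^{\kappa^2}$ list the coefficients of $\red(x^ix\ff j)$ for $0\leq i<\kappa$.
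We have $x^ix\ff{j+1}=(x^{i+1}-jx^i)x\ff j$ and $\red(E_jx\ff j)=0$. Hence $\lambda_j\mathbf y_{j+1}$ is a polynomial matrix times $\mathbf y_j$.

Finally $\red[f]_{j+1}=\red[f]_j+\nc f_j\red x\ff j$. So the vector $\mathbf z_j:=(\mathbf g_j\otimes\mathbf y_j,\ \red[f]_j)$ satisfies $q_j\lambda_j\mathbf z_{j+1}=M(j)\mathbf z_j$ with a polynomial matrix $M$. Take $\mathbf z=\mathbf z_0$.
\end{proof}

When $\beta=1$, the denominator in \eqref{prod} is estimated by
\begin{equation}\label{den-val}
v\Big(\prod_{0\leq j<N}\lambda_j\Big)\leq\omega_N(b)+N.
\end{equation}
Indeed, if $v(\lambda_j)$ is largest at $j=j_0$, then $v(\lambda_j)\leq v(j-j_0)$ for the other $j$.

\section{Computing the special values}
\subsection{Setting}
Write $O=\Z_p[\xi]$, where the minimal polynomial of $\xi$ over $\Q_p$ has coefficients in $\Z$. This is possible by Krasner's lemma. Elements of $O/p^nO$ are stored by their coordinates with respect to the powers of $\xi$. We may assume that $n$ is large.

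Appending a parameter equal to $1$ to $a$ changes neither $F_a$, $F_{a'}$ nor $\rho$, and it increases $\Sigma(a)$ by $1$. If $a$ is rational, we have the inequalities of real numbers
\begin{equation}\label{real}
0\leq a_\nu^{(i)}-p^{-i}a_\nu<1,
\end{equation}
and the denominator of $a_\nu^{(i)}$ divides that of $a_\nu$. In particular $\Sigma(a)>0$ implies $\Sigma(a^{(i)})>0$ for all $i$.

Let $\zeta$ be the Teichm\"uller representative of $\alpha$ mod $\fm$. For $\zeta\ne0$, we denote by $L_i$, $D_i$, $\red_i$ the operators attached to $(a^{(i)},\zeta^{p^i})$, and we call this pair {\it level $i$}.
Either $\zeta=1$, or all $1-\zeta^{p^i}$ are units. So $\kappa$ does not depend on $i$.
Let $\Phi_i^{[N]}$ be the $\kappa\times\kappa$ matrix whose $k$-th row $(0\leq k<\kappa)$ consists of the coefficients of $\red_{i+1}[L_ix^k]_N$, when these are defined.
By \eqref{tail}, a solution $\mu$ at level $i+1$ satisfies
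\begin{equation}\label{step}
\mom(\mu\circ L_i)\equiv\Phi_i^{[N]}\,\mom(\mu)\mod p^N .
\end{equation}

\subsection{Algorithm for rational parameters}\label{rat-sect}
Let $a\in\Z_{(p)}^s$ be fixed. After appending $1$'s we may assume that $\Sigma(a)>0$. By \eqref{real}, the sequence of levels is eventually periodic, and
\begin{equation}\label{log}
\omega_N(a^{(i)})=O(\log N)\quad\text{uniformly in }i.
\end{equation}

Suppose that $\zeta\ne0$. By Theorem \ref{den-thm} and \eqref{log}, the map $\red_i$ extends termwise to the power series in $\Lambda\otimes K$. Moreover
\begin{equation}\label{cont}
v(\red_if)\geq N-O(\log(N+2))\qquad\text{for }f\in p^{-s}\Lambda\cap p^N\cA,\ N\geq0,
\end{equation}
because the coefficient of $x^j$ in such an $f$ has valuation $\geq\max(N,j-s)$. Here and below, the valuation of a polynomial or a matrix is the least valuation of its entries.
In particular there is an integer $C_0$ with $v(\red_if)\geq-C_0$ for all $f\in\Lambda$ and all $i$. Also, the limit $\Phi_i:=\lim_N\Phi_i^{[N]}$ exists, and $v(\Phi_i-\Phi_i^{[N]})\geq N-O(\log N)$.

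Put $\mu_i:=\mu_{a^{(i)},\zeta^{p^i}}$ for $i\geq1$, and $\mu_0:=\mu_1\circ L_0$. Each $\mu_i$ is a solution at level $i$.

\begin{lem}\label{power-lem}
Let $\Pi=(\Pi_{kl})_{0\leq k,l<\kappa}:=\Phi_1\Phi_2\cdots\Phi_\ell$. There is an $l$ with $v(\Pi_{0l})\leq0$, and for any such $l$ we have
\[
v\big(\mu_1(x^k)-\Pi_{kl}/\Pi_{0l}\big)\geq\ell-1-C_0 .
\]
\end{lem}
\begin{proof}
For $h\in\Lambda$, apply \eqref{cont} to $D_i(h-[h]_N)$ and let $N\to\infty$. This shows that $\red_iD_ih=0$.
By Lemma \ref{comm-lem} we get $\red_{i+1}L_i=\red_{i+1}L_i\red_i$ on polynomials. The same holds on $\Lambda$, by \eqref{cont} and because $\red_{i+1}L_i$ is bounded on $\cA$.
Therefore the $k$-th row of $\Pi$ consists of the coefficients of $\red_{\ell+1}L_\ell\cdots L_1x^k$.

By \eqref{contr} and \eqref{L-prop}, we have $L_\ell\cdots L_1(x^k-\mu_1(x^k))\in p^{\ell-1}\Lambda$. Hence
$v(\Pi_{kl}-\mu_1(x^k)\Pi_{0l})\geq\ell-1-C_0$ for all $k,l$.
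Finally
\[
\sum_l\Pi_{0l}\,\mu_{\ell+1}(x^l)=\mu_{\ell+1}(L_\ell\cdots L_11)
\]
is a unit by \eqref{unit}. So $v(\Pi_{0l})\leq0$ for some $l$.
\end{proof}

It remains to move inside a residue disc. We now allow $\zeta=0$. Let $(b,\eta,\mu)$ be $(a,\zeta,\mu_0)$ or $(a',\zeta^p,\mu_1)$, the last entry being only a label if $\zeta=0$. For $\beta\in\eta+\fm$ put
\[
\mu^\beta(f):=\begin{cases}\mu((\beta/\eta)^xf)&\eta\ne0,\\ \sum_{j\geq0}A_b(j)\beta^jf(j)&\eta=0.\end{cases}
\]
This is a solution at $(b,\beta)$. For $\eta\neq0$ the reason is that $D_{b,\eta}(u^xf)=u^xD_{b,\eta u}f$. By Corollary \ref{val-cor} (1), or directly if $\zeta=0$,
\begin{equation}\label{quot}
\cF^{\Dw,\sigma}_a(\alpha)=\mu_0^{\alpha}(1)\big/\mu_1^{c\alpha^p}(1),
\end{equation}
and the denominator is a unit.

\begin{lem}\label{move-lem}
Let $\beta,\gamma\in\eta+\fm$ with $\beta\ne0$. Assume that $\beta=\eta$ or $v(\gamma-\beta)>v(\beta-\eta)$.
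Let $f=x^k(\gamma/\beta)^x$ with $0\leq k<s$, let $N>s$, and take $\red$ at $(b,\beta)$. Then
\[
v\big(\mu^\gamma(x^k)-\mu^\beta(\red[f]_N)\big)\geq(N-s)\,v(\gamma-\beta),\qquad
v(\red[f]_N)\geq-C_1N,
\]
where the integer $C_1$ depends only on $p$ and $a$.
\end{lem}
\begin{proof}
Put $u=\gamma/\beta$. The assumption gives $u\in1+\fm$, and $\mu^\gamma(x^k)=\mu^\beta(f)$. By \eqref{rules},
\[
j!\nc f_j\in(u-1)^{\max(0,j-k)}O .
\]
We also have $v(\mu^\beta(x\ff j/j!))\geq jv(\beta)$. This is trivial if $\eta\ne0$, and for $\eta=0$ it holds because $x\ff j$ vanishes at $0,\ldots,j-1$. The first inequality follows.

Suppose that $\beta\ne1$. Then $v(u-1)\geq v(1-\beta)$, by the assumption if $\eta=1$ and trivially otherwise.
By Theorem \ref{den-thm} (1), the polynomial $(1-\beta)^{\max(0,j-s+1)}\red x\ff j$ is integral. Hence $v(\nc f_j\red x\ff j)\geq-v(j!)\geq-N$ for $j<N$.
If $\beta=1$, Theorem \ref{den-thm} (2) and \eqref{log} give the bound $-N-O(\log N)$.
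\end{proof}

We choose a path from $\eta$ to the target point $\alpha_*$, which is $\alpha$ or $c\alpha^p$ respectively. Let $I:=\lceil\log_2n\rceil$ and $\beta_0:=\eta$.
For $1\leq i\leq I$, let $\beta_i-\eta\in\Z[\xi]$ be the representative of $\alpha_*-\eta$ mod $p^{2^i}$ with coordinates in $[0,p^{2^i})$.
Then $v(\beta_{i+1}-\beta_i)\geq2^i/e$ for $0\leq i<I$, and
\begin{equation}\label{path}
\beta_i\ne\eta\quad\Longrightarrow\quad v(\beta_i-\eta)<2^i\leq v(\beta_{i+1}-\beta_i).
\end{equation}
Define the working precisions downwards by
\[
n_I:=n,\qquad N_i:=s+\lceil en_{i+1}/2^i\rceil,\qquad n_i:=n_{i+1}+C_1N_i .
\]
Since $\prod_i(1+C_1e/2^i)$ converges, we have $n_i=O(n)$ and $N_i=O(n/2^i)$.

\begin{center}{\large\bf Algorithm A}\end{center}

If $\zeta=0$, go to Step 3.

\medskip

\noindent{\bf Step 1}.
Put $\ell:=n_0+2C_0+1$. Compute the finitely many distinct matrices $\Phi_i$ modulo $p^{(C_0+1)(\ell+1)}$. They are obtained from \eqref{prod}, case (I), with some $N=O(n)$.

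\medskip

\noindent{\bf Step 2}.
Compute $\Pi=\Phi_1\cdots\Phi_\ell$ by repeated squaring of the product over one period. Since $v(\Phi_i)\geq-C_0$, this gives $\Pi$ modulo $p^\ell$.
Lemma \ref{power-lem} yields $\mom(\mu_1)$ modulo $p^{n_0+C_0}$, and then $\mom(\mu_0)=\Phi_0\mom(\mu_1)$ is known modulo $p^{n_0}$.

\medskip

\noindent{\bf Step 3}.
For each of the two target points and for $i=0,\ldots,I-1$, compute $\mu^{\beta_{i+1}}(x^k)$ mod $p^{n_{i+1}}$ for $0\leq k<s$, as follows.
If $\beta_i=0$, add the first $N_i$ terms of the defining series.
Otherwise apply Lemma \ref{move-lem} with $(\beta,\gamma,N)=(\beta_i,\beta_{i+1},N_i)$, which is allowed by \eqref{path}. Here $\red[f]_{N_i}$ is obtained from \eqref{prod}, case (II), and it suffices to know $\mom(\mu^{\beta_i})$ modulo $p^{n_i}$.

As $\beta_I\equiv\alpha_*$ mod $p^n$, we have $\mu^{\beta_I}(1)\equiv\mu^{\alpha_*}(1)$ mod $p^n$. Return \eqref{quot}.

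\subsection{Algorithm for arbitrary parameters}\label{gen-sect}
Let $H\subset\Q_p^s$ be the smallest affine subspace defined over $\Q$ which contains $a$. Its dimension is $\rho$, and we assume that $\rho\geq1$. For the last bound of the main result we take instead $H=\Q_p^s$ and $\rho=s$, whatever $a$ is.

In a rational basis of the direction of $H$, choose a $\rho\times\rho$ minor of least valuation. After permuting the coordinates we may assume that it is the first one. By Cramer's rule,
\[
a=\phi(a_1,\ldots,a_\rho),\qquad\phi(z)=(z_1,\ldots,z_\rho,\ldots),
\]
where $\phi$ is an affine map depending only on $H$, whose linear part has coefficients in $\Z_{(p)}$. Its constant term also lies in $\Z_{(p)}^s$, since $a$ is integral.
We append to $\phi$ at least one component equal to $1$. If $\Sigma\circ\phi$ is constant, we append enough of them to make it positive.

\begin{center}{\large\bf Algorithm B}\end{center}

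\noindent{\bf Step 1}.
We pass to a terminating series. Put $E:=(e+3)n$, and choose integers $z_k\in(-p^E,0]$ with $z_k\equiv a_k$ mod $p^E$ for $1\leq k\leq\rho$.
If $\Sigma\circ\phi$ involves some $z_k$ with $k\geq2$, add to this $z_k$ a bounded multiple of $p^E$ so that $\Sigma(\phi(z))>0$.
Otherwise $\Sigma\circ\phi$ is a positive constant or a non-constant affine function of $z_1$.
Put $\wt a:=\phi(z)$ and $m:=-z_1$. In all cases there is a constant $C_2$, depending only on $\phi$, such that
\begin{equation}\label{nonres}
\Sigma(\wt a)>0\qquad\text{or}\qquad|\Sigma(\wt a)|\geq m/C_2-C_2,
\end{equation}
where $|\cdot|$ is the real absolute value.

The pair $(\wt a',\alpha)$ is ordinary. Indeed, for $i<E$ we have $\wt a^{(i)}\equiv a^{(i)}$ mod $p$. For $i\geq E$ we have $\wt a_1^{(i)}=0$, so that $F_{\wt a^{(i)}}=1$. By Corollary \ref{val-cor} (3),
\begin{equation}\label{quot2}
\cF_a^{\Dw,\sigma}(\alpha)\equiv F_{\wt a}(\alpha)/F_{\wt a'}(c\alpha^p)\mod p^n,
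\end{equation}
and the denominator is a unit. From now on we write $a$ for $\wt a$.
If $\zeta=0$, add $en$ terms of each series in \eqref{quot2} and stop.

\medskip

\noindent{\bf Step 2}.
Put $m_i:=\lfloor m/p^i\rfloor=-a_1^{(i)}$. The finite sums
\[
\mu_i(f):=\sum_{k=0}^{m_i}A_{a^{(i)}}(k)\,\zeta^{p^ik}f(k)
\]
are solutions at level $i$, and $\mu_i=\mu_{i+1}\circ L_i$ by \eqref{S-L}.

Let $N$ be an integer with $en\leq N\leq n^2$, to be fixed in a moment. By \eqref{real} and \eqref{nonres}, there is a constant $C_3\geq1$ such that
\[
m_i\geq C_3N\quad\Longrightarrow\quad j+\Sigma(a^{(i)})\ne0\ \text{ for all }0\leq j<N.
\]
If $m_1<C_3N$, the two series have $O(N)$ terms and we add them directly. Otherwise let $\ell\geq1$ be the largest index with $m_\ell\geq C_3N$. Then $\ell\leq E$ and $m_\ell=O(N)$.

For $0\leq i\leq\ell$, put $\omega_i:=\omega_N(a^{(i)})$ if $\zeta=1$, and $\omega_i:=0$ otherwise.
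The numbers $j+\Sigma(a^{(i)})$ above are non-zero rationals of $O(n)$ bits, so $\omega_i=O(n)$. Since $a_s=1$, Theorem \ref{den-thm} (3) gives
\[
\omega_0+\omega_1+\cdots+\omega_\ell\leq C_4n\log n
\]
with $C_4$ independent of $N$. We fix $N:=(e+1)n+\lceil C_4n\log n\rceil$.

Compute $\mom(\mu_\ell)$ mod $p^N$ from its definition. Compute $\Phi_i^{[N]}$ mod $p^N$ for all $0\leq i<\ell$ from \eqref{prod}. Then apply \eqref{step} for $i=\ell-1,\ldots,0$.
By Theorem \ref{den-thm} (1), (2) we have $v(\Phi_i^{[N]})\geq-\omega_{i+1}$, and the exact moments are integral. So we obtain
\[
\mom(\mu_i)\mod p^{N-\omega_{i+1}-\cdots-\omega_\ell}.
\]
In particular, for $i=0,1$ we know $\mom(\mu_i)$ modulo $p^{(e+1)n+\omega_i}$.

\medskip

\noindent{\bf Step 3}.
Put $u_0:=\alpha/\zeta$ and $u_1:=cu_0^p$. Then $F_a(\alpha)=\mu_0(u_0^x)$ and $F_{a'}(c\alpha^p)=\mu_1(u_1^x)$.
By \eqref{exp-tail} and Theorem \ref{den-thm},
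\[
\mu_i(u_i^x)\equiv\mu_i(\red_i[u_i^x]_{en})\mod p^n,\qquad v(\red_i[u_i^x]_{en})\geq-en-\omega_i .
\]
So the precision reached in Step 2 suffices. Compute $\red_i[u_i^x]_{en}$ mod $p^n$ from \eqref{prod}, case (II), and return \eqref{quot2}.

\subsection{Bit Complexity}
We now complete the proof of the main result.
Two integers of $B$ bits can be multiplied in $O(B\log B)$ bit operations \cite{HH}. For the other standard facts of fast arithmetic see \cite{GG}.
In $O/p^BO$, ring operations, inversion of units and the computation of $\zeta$ cost $O(B\log B)$. Finding a valuation by binary search costs $O(B(\log B)^2)$.

Exact computations take place in $R:=\Z[\xi,\zeta]$, which is a free $\Z$-module of finite rank. Sizes are measured in a fixed basis. Consider $N$ matrices of fixed dimension over $R$, with entries of $h$ bits. Their product has entries of $O(Nh)$ bits, and a balanced product tree computes it at the cost
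\begin{equation}\label{tree}
O(Nh\log(Nh)\log N).
\end{equation}

\medskip

\noindent{\it Algorithm A}.
We clear the fixed denominators of the parameters, and compute the numerator and the denominator of \eqref{prod} exactly in $R$.
The sums needed when $\beta_i=0$ have the same form, with $2\times2$ matrices and with $(j+1)^s$ in place of $q_j\lambda_j$.
By \eqref{den-val}, \eqref{log} and \eqref{path}, the denominators have valuation $O(n)$ in Step 1, and $O(2^iN_i)=O(n)$ in Step 3. So each final division can be done modulo $p^{O(n)}$, at the cost $O(n(\log n)^2)$. There are $O(\log n)$ of them.

In Step 1 we have $N=O(n)$ and $h=O(\log n)$, so \eqref{tree} is $O(n(\log n)^3)$.
Step 2 takes $O(\log n)$ operations on numbers of $O(n)$ bits.
At the $i$-th stage of Step 3 we have $N=O(n/2^i)$ and $h=O(2^i+\log n)$. The products in Step 3 therefore cost
\[
\sum_{0\leq i<I}O\big((n+2^{-i}n\log n)(\log n)^2\big)=O(n(\log n)^3).
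\]
This proves the main result for $\rho=0$.

\medskip

\noindent{\it Algorithm B}.
Here $N=O(n\log n)$. All denominators have valuation $O(N)$, by \eqref{den-val} and the bound $v(j!)\leq j$. So we work modulo $p^{O(N)}$.
Apart from the computation of the $\Phi_i^{[N]}$, the algorithm takes $O(N)$ arithmetic operations on numbers of $O(N)$ bits, if the matrices in Step 3 are multiplied one at a time. This costs $\wt O(n^2)$.

By \eqref{real}, the vectors $a^{(i)}-\phi(z^{(i)})$ are bounded and have bounded denominators. So they lie in a finite set depending only on $\phi$. Sort the indices $i<\ell$ into $O(1)$ classes according to
\[
a^{(i+1)}-\phi(z^{(i+1)}),\qquad pa^{(i+1)}-a^{(i)},\qquad\zeta^{p^i}.
\]
Within a class, $M(j)$ and $q_j\lambda_j$ are fixed polynomials in $j$ and $Z=z^{(i+1)}\in\Z^\rho$. Their coefficients lie in $R$ once we clear a denominator prime to $p$. By the regular representation of $R$ we may take them in $\Z$.
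Thus we have to evaluate $O(1)$ matrix products of length $N$, each at $O(n)$ points $Z$, modulo $p^{O(N)}$.
Proposition \ref{app-prop} below gives the three remaining bounds. \qed

\begin{rem}
Steps 2 and 3 of Algorithm B evaluate a terminating series satisfying \eqref{nonres}, and they do not use \eqref{cond}. Take for instance $\phi(z)=(z,z,1-z,1-z,1)$ and $\alpha=1$. We find that for any $m<p^n$ the Ap\'ery number $\sum_k\binom mk^2\binom{m+k}k^2$ can be computed modulo $p^n$ in $\wt O(n^2)$ bit operations.
\end{rem}

\section{Appendix : Matrix products with parameters}
We use the following theorem of Kedlaya and Umans (\cite[\S4]{KU}; see also \cite{HL}).
\begin{thm}\label{KU-thm}
Fix $r\geq1$ and $\delta>0$, and let $q$ be a prime. For $w$ sufficiently large, a polynomial over $\F_q$ in $r$ variables with partial degrees $<w$ can be evaluated at $X$ points, deterministically, in $O((w^r+X)^{1+\delta}(\log q)^{1+o(1)})$ bit operations.
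\end{thm}

\begin{prop}\label{app-prop}
Fix a square matrix $M(j,Z)$ over $\Z[j,Z_1,\ldots,Z_\rho]$. Suppose that we are given an integer $P\geq2$ of $O(N)$ bits and $O(N)$ points $z\in(\Z/P\Z)^\rho$. Then all the products
\[
M(N-1,z)\cdots M(1,z)M(0,z)\mod P
\]
can be computed in $\wt O(N^{5/2})$ bit operations. The cost is $\wt O(N^2)$ if $\rho=1$, and $O(N^{7/3+\varepsilon})$ if $\rho=2$.
\end{prop}
\begin{proof}
Recall that a polynomial of degree $O(k)$ in one variable over $\Z/P\Z$ can be evaluated at $O(k)$ points with $\wt O(k)$ ring operations \cite[Ch.~10]{GG}. Each ring operation costs $\wt O(N)$.

For general $\rho$, treat each $z$ separately as in \cite{CC}. Put $k=\lfloor\sqrt N\rfloor$. Form the product $M(J+k-1,z)\cdots M(J,z)$ as a polynomial in $J$, and evaluate it at $J=0,k,\ldots,(k-1)k$. Multiply the results and the $O(k)$ remaining factors. This takes $\wt O(\sqrt N)$ ring operations for each point.

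If $\rho=1$, form the whole product in $(\Z/P\Z)[Z_1]$. It has degree $O(N)$, and we evaluate it at all the points together. This takes $\wt O(N)$ ring operations.

Let $\rho=2$. Cut the product into $O(N^{1/3})$ blocks of at most $k=\lceil N^{2/3}\rceil$ factors. An entry $G\in\Z[Z_1,Z_2]$ of the product over a block has degree $O(k)$ and coefficients of $O(k\log N)$ bits. A product tree gives it exactly at the cost $\wt O(k^3)=\wt O(N^2)$.
So it is enough to evaluate $G$ at all the points, modulo $P$, at the cost $O(N^{2+\varepsilon})$. We adapt the inverse Kronecker substitution of \cite{KU}.

Expanding the coefficients in binary, write $G=G_1(Z_1,Z_2,2)$, where $G_1\in\Z[Z_1,Z_2,Z_3]$ has coefficients $0,\pm1$.
Fix an integer $r\geq1$, and let $w$ be an integer of order $(k\log N)^{1/r}$ such that the partial degrees of $G_1$ are $<w^r$. Expanding the exponents in base $w$, write
\[
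G_1(Z_1,Z_2,Z_3)=G_2\big((Z_i^{w^l})_{1\leq i\leq3,\ 0\leq l<r}\big),
\]
where $G_2$ has $3r$ variables, partial degrees $<w$ and coefficients $0,\pm1$.

For each point $z$, put $z_3:=2$, and compute the binary expansions of the residues of $z_i^{w^l}$ modulo $P$. They give polynomials $f_{il}(T)$ of degree $O(N)$, with coefficients $0,1$, such that $f_{il}(2)\equiv z_i^{w^l}$ mod $P$. The polynomial
\[
G_z(T):=G_2\big((f_{il}(T))_{i,l}\big)\in\Z[T]
\]
satisfies $G_z(2)\equiv G(z)$ mod $P$. Its degree is less than an integer $B$ of order $wN$, and its coefficients have $O(w\log N)$ bits.
Hence $G_z$ is determined by its values at $T=0,\ldots,B-1$ modulo $O(w)$ primes $q\in(B,2B)$, which we find by sieving.

For each $q$, evaluate all the $f_{il}$ at $T=0,\ldots,B-1$. Apply Theorem \ref{KU-thm} to $G_2$ and the resulting $O(NB)$ points of $\F_q^{3r}$. Then recover the $G_z$ by interpolation and the Chinese remainder theorem, and put $T=2$.
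Since $w^{3r}=\wt O(N^2)$ and $NB=O(wN^2)$, the total cost is $\wt O(w(wN^2)^{1+\delta})$. This is $O(N^{2+\varepsilon})$ when $r$ is large and $\delta$ is small.
\end{proof}

\end{document}
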